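\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\epsilon}{\varepsilon}

\title[Simultaneously rational Ahmes series]{Upper and lower growth rates of simultaneously rational Ahmes series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $2\le a_1<a_2<\cdots$ be integers such that $\sum 1/a_n$ and $\sum 1/(a_n-1)$ are both rational. Erd\H{o}s conjectured that $a_n^{1/2^n}\to1$. Kova\v{c} and Tao showed that doubly exponential growth can occur, and left the conjecture open. We prove the conjecture. If $a_n\ge n^{1+\tau}$ for some $\tau>0$, we lower the base $2$ to any number above $5^{1/3}$. We also find the exact lower and upper growth rates up to which the pairs of sums fill an open set. They are different: the first is $(\sqrt{13}-1)/2$ and the second is $3/2$.
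\end{abstract}

\maketitle

\section{Introduction}
An {\it Ahmes series} is a convergent series $\sum_{n\ge1}1/a_n$, where $a_1<a_2<\cdots$ are positive integers. We measure the growth of $a=(a_n)$ by its {\it lower} and {\it upper rates} $b=b(a)$ and $B=B(a)$, defined by
\[
\log b=\liminf_{n\to\infty}\frac{\log\log a_n}{n}\quad\text{and}\quad \log B=\limsup_{n\to\infty}\frac{\log\log a_n}{n}.
\]
Erd\H{o}s \cite{E75} proved that the sum is irrational if $\limsup a_n^{1/2^n}=\infty$ and
\begin{equation}\label{poly}
a_n\ge n^{1+\tau}\quad\text{for some $\tau>0$ and all large $n$}.
\end{equation}
The base $2$ is optimal. Indeed, Sylvester's sequence $a_1=2$, $a_{n+1}=a_n^2-a_n+1$, satisfies $\sum1/a_n=1$ and $a_n^{1/2^n}\to1.264\ldots$

Erd\H{o}s also asked how fast $a_n$ can grow when $\sum 1/a_n$ and $\sum1/(a_n-1)$ are both rational (\cite[p.\,64]{EG}, \cite[p.\,104]{E88}, \cite[Problem 265]{EP}). He conjectured in \cite{E88} that $a_n^{1/n}\to\infty$ is possible, but that $a_n^{1/2^n}$ must tend to $1$. Only examples of polynomial growth were known at that time.

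More generally, fix distinct integers $t_1,\dots,t_d$. We call a strictly increasing sequence $a$ of positive integers {\it admissible} if $\sum1/a_n<\infty$ and $a_1+t_j\ge1$ for all $j$. For such a sequence put
\[
\sigma(a):=\left(\sum_{n=1}^\infty\frac1{a_n+t_1},\ \dots,\ \sum_{n=1}^\infty\frac1{a_n+t_d}\right)\in\R^d.
\]
The question of Erd\H{o}s concerns $(t_1,t_2)=(0,-1)$. Since $\Q^d$ is dense in $\R^d$, the first half of his conjecture follows from a theorem of Kova\v{c} and Tao.

\begin{thm}[\cite{KT}, Theorem 2.8]\label{th-KT}
Let $t_j=j-1$ for $1\le j\le d$. There exists $\beta>1$ such that the set of all $\sigma(a)$ with $a_n^{1/\beta^n}\to\infty$ has nonempty interior.
\end{thm}

The second half of the conjecture, and the optimal exponent, are left open in \cite[Section 2.2.1]{KT}. We prove the second half for all sequences, with no regularity assumption.

\begin{thm}\label{main}
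Let $2\le a_1<a_2<\cdots$ be integers such that $\sum1/a_n$ and $\sum 1/(a_n-1)$ converge to rational numbers. Then
\[
\lim_{n\to\infty}a_n^{1/2^n}=1.
\]
Moreover $b\le5^{1/3}=1.7099\ldots$, and if \eqref{poly} holds then $B\le5^{1/3}$.
\end{thm}

Further rational sums force slower growth.

\begin{thm}\label{th-d}
If $a$ is admissible and $\sigma(a)\in\Q^d$, then $b\le(d+1)^{1/d}$. If \eqref{poly} also holds, then $B\le(d+1)^{1/d}$.
\end{thm}

In particular, $b=1$ whenever $\sum1/(a_n+t)$ is rational for infinitely many integers $t$. Thus the counterexamples to Stolarsky's conjecture, whose existence is proved in \cite[Theorem 2.11]{KT}, can never grow doubly exponentially.

We next determine the optimal form of Theorem \ref{th-KT}. Let $\beta_d>1$ be the positive solution of
\[
\beta+\beta^2+\cdots+\beta^d=d+1.
\]
So $\beta_1=2$ and $\beta_2=(\sqrt{13}-1)/2=1.3027\ldots$ For $\psi:\N\to(0,\infty)$ with $\psi(n)/n\to\infty$, define
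\[
\underline E(\psi):=\left\{\sigma(a):\ a\text{ is admissible and }\liminf_{n\to\infty}\frac{\log a_n}{\psi(n)}=1\right\}.
\]

\begin{thm}\label{th-lower}
{\rm(i)} If $\psi(n)=O(\beta_d^n)$, then $\underline E(\psi)$ has nonempty interior. For $\psi(n)=\beta_d^n$ this remains true with $\lim$ in place of $\liminf$.

{\rm(ii)} For Lebesgue almost every $x\in\R^d$, every admissible $a$ with $\sigma(a)=x$ and $a_n\ge e^n$ for all large $n$ satisfies $\log a_n=O(\beta_d^n)$. In particular, $\underline E(\psi)$ has measure zero unless $\psi(n)=O(\beta_d^n)$.
\end{thm}

Hence the conclusion of Theorem \ref{th-KT} holds exactly for $1<\beta<\beta_d$. If fast growth is required only along a subsequence, the threshold changes.

\begin{thm}\label{th-upper}
Let $(t_1,t_2)=(0,-1)$. The set of all $\sigma(a)$ with $B(a)\ge3/2$ has nonempty interior. The set of all $\sigma(a)$ with $B(a)>3/2$ has measure zero.
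\end{thm}

Taking suprema over the sequences in Theorem \ref{main}, we obtain
\[
\frac{\sqrt{13}-1}2\le\sup b\le5^{1/3}\quad\text{and}\quad\frac32\le\sup B\le2.
\]
We do not determine these two suprema. By Theorems \ref{th-lower} and \ref{th-upper}, improving either lower bound requires finding a rational point in a set of measure zero.

Our treatment of irregular $\psi$ in Theorem \ref{th-lower}(i) comes from the work of Liao and Rams \cite{LR} on fast Khintchine spectra of continued fractions. They replace an irregular sequence by its smallest majorant whose consecutive ratios are bounded by a given number, and they show that upper and lower limits lead to different spectra. In Theorem \ref{main} a similar majorant turns fast growth along a subsequence into fast growth at every index. In Theorem \ref{th-lower} their majorant prescribes the sizes of the terms to be constructed.

Several other ingredients have a history. Comparing a tail with the denominator of a partial sum goes back to Fourier. Proposition \ref{prop-window} is a variant of the argument of Erd\H{o}s \cite{E75}, which was recently adapted to products of consecutive terms in \cite{BKKKZ}. The covering in Theorem \ref{th-lower}(ii) is in the spirit of {\L}uczak \cite{Lu}; for earlier measure zero results on one series, see \cite{HNS}. The case $d=1$ of Proposition \ref{prop-greedy} is essentially \cite[Theorem 2.4]{KT}. The problem is also discussed informally at \cite{EP}. We could not consult that discussion, and unrefereed claims there may overlap with the first assertion of Theorem \ref{main} or with the case $d=2$ of Theorem \ref{th-lower}(i). We know of no published proof of either.

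\section{Preliminaries}
For an admissible sequence $a$, write
\[
\ell_n=\log a_n,\qquad S_n=\sum_{i\le n}\ell_i,\qquad r_n=\sum_{i>n}\frac1{a_i},\qquad R_{n,j}=\sum_{i>n}\frac1{a_i+t_j},
\]
and $R_n=(R_{n,1},\dots,R_{n,d})$. We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ if $f\ll g\ll f$. Finally, $y^+=\max\{y,0\}$.

We start with a nondecreasing version of the majorant of \cite[Section 3.2]{LR}. Given $\beta>1$ and a positive sequence $\psi(n)\to\infty$, the {\it $\beta$-envelope} of $\psi$ is
\[
L_i:=\sup_{n\ge1}\psi(n)\,\beta^{-(n-i)^+}.
\]

\begin{lem}\label{lem-env}
{\rm(i)} We have $L_i\ge\beta^i\limsup_{n}\psi(n)/\beta^n$ for all $i$.

{\rm(ii)} If $\psi(i)\le W_i\le W_{i+1}\le\beta W_i$ for all $i$, then $L_i\le W_i$ for all $i$.

{\rm(iii)} If $\psi(n)=O(\beta^n)$, then $\psi(i)\le L_i\le L_{i+1}\le\beta L_i<\infty$ for all $i$, and $\liminf_n L_n/\psi(n)=1$.
\end{lem}
\begin{proof}
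Part (i) and the inequalities in (iii) follow from the definition. For (ii), note that $\psi(n)\le W_n\le\beta^{(n-i)^+}W_i$.

For the lower limit, take $i\ge2$ and choose $n$ with $\psi(n)\beta^{-(n-i)^+}\ge(1-1/i)L_i$. Then
\[
L_n\le\beta^{(n-i)^+}L_i\le\frac{\psi(n)}{1-1/i}.
\]
Since $\psi(n)\ge L_i/2$, this $n$ tends to infinity with $i$.
\end{proof}

The following polynomials take small but nonzero values at the tails. They give both the arithmetic and the metric upper bounds.

\begin{lem}\label{lem-Phi}
There are polynomials $\Phi_1,\dots,\Phi_d\in\Q[X_1,\dots,X_d]$, of degree at most one in each variable, such that for every admissible $a$ and every $n$,
\begin{equation}\label{Phi}
0<\Phi_k(R_n)\le C_0\,r_nr_{n+1}\cdots r_{n+k-1}\qquad(1\le k\le d).
\end{equation}
The polynomials and $C_0$ depend only on $t_1,\dots,t_d$. The map $\Phi=(\Phi_1,\dots,\Phi_d)$ has invertible derivative at $0$.
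\end{lem}
\begin{proof}
Consider the positive number
\[
\Pi=\sum_{\substack{i_1,\dots,i_k>n\\ \text{pairwise distinct}}}\ \prod_{j=1}^k\frac1{a_{i_j}+t_j}.
\]
We have $1/(a_i+t_j)\le(1+|t_j|)/a_i$, and the $j$-th smallest of the indices exceeds $n+j-1$. So $\Pi$ satisfies the upper bound in \eqref{Phi}.

M\"obius inversion over the partitions $\pi$ of $\{1,\dots,k\}$ (see \cite[Section 3.10]{St}) gives
\[
\Pi=\sum_\pi\prod_{J\in\pi}\Bigl((-1)^{|J|-1}(|J|-1)!\sum_{i>n}\prod_{j\in J}\frac1{a_i+t_j}\Bigr).
\]
By partial fractions,
\[
\sum_{i>n}\prod_{j\in J}\frac1{a_i+t_j}=\sum_{j\in J}R_{n,j}\prod_{m\in J\setminus\{j\}}\frac1{t_m-t_j}.
\]
This expresses $\Pi$ as a polynomial $\Phi_k$ in $R_{n,1},\dots,R_{n,k}$. Its degree in each variable is at most one, because the blocks of $\pi$ are disjoint.

The linear part of $\Phi_k$ comes from the partition with one block, and it contains $X_k$ with a nonzero coefficient. Hence $D\Phi(0)$ is triangular with nonzero diagonal.
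\end{proof}

The last lemma explains the appearance of $\beta_d$ in Theorem \ref{th-lower}(ii).

\begin{lem}\label{lem-rec}
If $S_{n+1}+\cdots+S_{n+d}\le(d+1)S_n+3n\log S_{n+d}$ for all large $n$, then $S_n=O(\beta_d^n)$.
\end{lem}
\begin{proof}
Write $z^d+\cdots+z-(d+1)=(z-\beta_d)\sum_{k=0}^{d-1}q_kz^k$. Then $q_{d-1}=1$ and $q_{k-1}=1+\beta_dq_k$, so all $q_k\ge1$. Put $V_n=\sum_kq_kS_{n+k}$. For large $n$, the hypothesis gives
\[
V_{n+1}\le\beta_dV_n+3n\log V_{n+1}.
\]
Since $3n\log V\le V/2+18n^2$, we get $V_{n+1}\le2\beta_dV_n+36n^2$, and hence $\log V_n=O(n)$. Therefore $V_{n+1}\le\beta_dV_n+O(n^2)$, and $S_n\le V_n=O(\beta_d^n)$.
\end{proof}

\section{Proofs}
\subsection{Growth rates when the sums are rational}\label{sub-rat}
We prove Theorem \ref{th-d} and the bounds on $b$ and $B$ in Theorem \ref{main}. If $b>1$ then \eqref{poly} holds, and always $b\le B$. So it suffices to bound $B$ under the assumption \eqref{poly}. In this subsection the implied constants may depend on $a$, but not on $n$ or $\epsilon$.

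Let $q$ be a common denominator of the coordinates of $\sigma(a)$. The denominator of $R_{n,j}$ divides $q\prod_{i\le n}(a_i+t_j)$. This integer is $O(e^{S_n})$, because $\sum1/a_i<\infty$. The number $\Phi_k(R_n)$ is a positive rational, and $\Phi_k$ involves only $X_1,\dots,X_k$, each to degree at most one. Thus \eqref{Phi} gives
\begin{equation}\label{liou}
1\ll e^{kS_n}\,r_nr_{n+1}\cdots r_{n+k-1}\qquad(1\le k\le d).
\end{equation}

The tail $r_n$ can be much larger than $1/a_{n+1}$. The next proposition allows us to ignore the indices where this happens.

\begin{prop}\label{prop-window}
There is $C>1$ such that $S_{n+1}\le CS_n$ for all $n\ge2$. Further, let $k\in\N$, $\epsilon>0$ and $\Gamma>1$. Suppose that $S_{n+k}\le\Gamma S_n$ for every large $n$ satisfying
\begin{equation}\label{reg}
r_i\le a_{i+1}^{-1+\epsilon}\quad\text{for }n\le i<n+k.
\end{equation}
Then $B\le\Gamma^{1/k}$.
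\end{prop}
\begin{proof}
Put $\alpha=\tau/(2+2\tau)$. By \eqref{poly}, $\sum a_i^{\alpha-1}$ converges. Hence for large $n$,
\[
r_n\le a_{n+1}^{-\alpha}\sum_{i>n}a_i^{\alpha-1}\le a_{n+1}^{-\alpha}.
\]
The first assertion now follows from \eqref{liou} with $k=1$.

Fix a large $N$, and let $I$ be the set of all $n$ with $N^2\le S_n\le\alpha C^{-k}\ell_N$. Let $n\in I$ and $n\le i<n+k$. Then $\ell_{i+1}\le C^kS_n\le\alpha\ell_N$, so $i+1<N$. Also $\ell_{i+1}\ge S_n/n\ge N$. Therefore
\[
r_i\le\frac N{a_{i+1}}+r_{N-1}\le\frac N{a_{i+1}}+a_N^{-\alpha}\le\frac{N+1}{a_{i+1}}\le a_{i+1}^{-1+\epsilon}.
\]
So every $n\in I$ satisfies \eqref{reg}. Such $n$ are large, since $S_n\ge N^2$.

Start from the least $n$ with $S_n\ge N^2$, for which $S_n\le CN^2$. Increase $n$ by $k$ as long as $n\in I$. There are at most $N/k+1$ steps, and each multiplies $S_n$ by at most $\Gamma$. At the end $S_n>\alpha C^{-k}\ell_N$. Hence $\alpha C^{-k}\ell_N\le CN^2\Gamma^{N/k+1}$ for all large $N$, which gives $B\le\Gamma^{1/k}$.
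\end{proof}

The case of $d$ series: If $n$ is large and \eqref{reg} holds with $k=d$, then \eqref{liou} gives
\begin{equation}\label{dstep}
(1-\epsilon)(S_{n+d}-S_n)\le dS_n+O(1).
\end{equation}
Thus $S_{n+d}\le(d+1+O(\epsilon))S_n$. We apply Proposition \ref{prop-window} and let $\epsilon\to0$. This proves Theorem \ref{th-d}.

\medskip
The case $(t_1,t_2)=(0,-1)$: Here $R_n=(r_n,r_n')$, where $r'_n=\sum_{i>n}1/(a_i-1)\le2r_n$. To improve on the bound $\sqrt3$ just obtained, we approximate the number
\[
\Theta:=\prod_{i=1}^\infty\frac{a_i}{a_i-1}
\]
by rationals from both sides. Put
\[
D_n=\prod_{i\le n}a_i,\qquad E_n=\prod_{i\le n}(a_i-1),\qquad T_n=\prod_{i>n}\Bigl(1-\frac1{a_i}\Bigr),
\]
so that $D_n/E_n=\Theta T_n$. For large $n$ define
\[
\xi_n=\frac{qD_nr_n}{qE_nr_n'},\qquad\eta_n=\frac{qD_n(2+r_n)}{qE_n(2-r_n')}.
\]
The numerators and denominators written here are positive integers.

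Both $T_n$ and $r_n/r'_n$ lie in $[1-r_n,1)$. Hence
\begin{equation}\label{xi}
0<\Theta-\xi_n\le2\Theta r_n.
\end{equation}
Next let $p_k=\sum_{i>n}a_i^{-k}$, so that $p_1=r_n$ and $p_k\le r_n^k$. Up to errors $O(r_n^4)$, we have $r_n'=p_1+p_2+p_3$ and
\begin{align*}
\log T_n&=-p_1-\frac{p_2}2-\frac{p_3}3,\\
\log\Bigl(1+\frac{r_n}2\Bigr)&=\frac{p_1}2-\frac{p_1^2}8+\frac{p_1^3}{24},\\
-\log\Bigl(1-\frac{r'_n}2\Bigr)&=\frac{p_1+p_2+p_3}2+\frac{p_1^2+2p_1p_2}8+\frac{p_1^3}{24}.
\end{align*}
Adding these, we find
\[
\log\frac{\eta_n}\Theta=\frac{p_1^3}{12}+\frac{p_1p_2}4+\frac{p_3}6+O(r_n^4).
\]
The main term lies between $r_n^3/12$ and $r_n^3/2$. So for large $n$,
\begin{equation}\label{eta}
0<\eta_n-\Theta\le\Theta r_n^3.
\end{equation}

By \eqref{xi} and \eqref{eta}, the fractions $\xi_{n+2}$ and $\eta_n$ are different. Their denominators are at most $2qe^{S_{n+2}}r_{n+2}$ and $2qe^{S_n}$. Consequently
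\begin{equation}\label{cross}
1\ll e^{S_n+S_{n+2}}\,r_{n+2}\,(r_{n+2}+r_n^3).
\end{equation}

Now let $n$ be large and satisfy \eqref{reg} with $k=3$. Put $s_j=S_{n+j}/S_n$, and note that $s_3\le C^3$. Applying \eqref{dstep} with $d=2$ at $n$ and at $n+1$, we get
\[
s_2\le3+O(\epsilon),\qquad s_3\le3s_1+O(\epsilon).
\]
From \eqref{cross} we get
\[
(s_3-s_2)+\min\{s_3-s_2,\ 3(s_1-1)\}\le1+s_2+O(\epsilon).
\]
If the minimum is the first term, then $2s_3\le1+3s_2+O(\epsilon)\le10+O(\epsilon)$. If it is the second, then
\[
2s_3\le s_3+3s_1+O(\epsilon)\le4+2s_2+O(\epsilon)\le10+O(\epsilon).
\]
In both cases $S_{n+3}\le(5+O(\epsilon))S_n$. By Proposition \ref{prop-window}, $B\le5^{1/3}$.

\subsection{The conjecture of Erd\H{o}s}\label{sub-conj}
We now finish the proof of Theorem \ref{main}, without assuming \eqref{poly}. The first series gives no control on its tails in this generality, so we use the difference of the two series. Put
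\[
w_n=a_n(a_n-1),\qquad\rho_n=\sum_{i>n}\frac1{w_i},\qquad\theta_n=\log\frac1{\rho_n}.
\]
Since the $a_i$ are distinct, telescoping gives $\rho_n\le1/(a_{n+1}-1)$. Thus $\theta_n\ge0$ and
\begin{equation}\label{tel}
\ell_{n+1}\le\theta_n+\log2,\qquad\log w_{n+1}\le2\theta_n+\log2.
\end{equation}

Let $q$ be the denominator of the rational number $\sum1/w_i$, and put $H_n=\log(qw_1\cdots w_n)$. Then $e^{H_n}\rho_n$ is a positive integer, so $\theta_n\le H_n$. Define
\[
W_n:=H_n+\theta_n+2\log2.
\]
This sequence is increasing, and
\begin{equation}\label{W}
\ell_n\le W_n\le2H_n+2\log2\le4n\ell_n+O(1).
\end{equation}

We claim that $W_{n+1}\le2W_n$. Since $\rho_n=1/w_{n+1}+\rho_{n+1}$, one of the two summands is at least $\rho_n/2$. If $1/w_{n+1}\ge\rho_n/2$, then $H_{n+1}\le H_n+\theta_n+\log2$, and
\[
W_{n+1}\le2H_{n+1}+2\log2\le2W_n.
\]
If $\rho_{n+1}\ge\rho_n/2$, then $\theta_{n+1}\le\theta_n+\log2$. By \eqref{tel} and $\theta_n\le H_n$,
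\[
W_{n+1}\le H_n+3\theta_n+4\log2\le2W_n.
\]
This proves the claim.

Let $(L_n)$ be the $2$-envelope of $(\ell_n)$. By the claim and Lemma \ref{lem-env}(ii), $L_n\le W_n$. Suppose that $\limsup\ell_n/2^n>c>0$. By Lemma \ref{lem-env}(i) and \eqref{W},
\[
c\,2^n\le L_n\le4n\ell_n+O(1)\quad\text{for every }n.
\]
Hence $b\ge2$, which contradicts the bound $b\le5^{1/3}$ of Subsection \ref{sub-rat}. Therefore $\ell_n/2^n\to0$, and Theorem \ref{main} is proved.

\subsection{Threshold for the lower rate}
Here we prove Theorem \ref{th-lower}. The implied constants depend only on $t_1,\dots,t_d$.

Upper bound: Let $x=\sigma(a)$, where $a_i\ge e^i$ for all large $i$ and $\ell_n\ne O(\beta_d^n)$. We show that all such $x$ lie in one set of measure zero. For large $n$,
\[
r_n\le\sum_{i>n}\min\{a_{n+1}^{-1},e^{-i}\}\le\frac{\ell_{n+1}+2}{a_{n+1}}.
\]
Put $m_k=\lfloor S_{n+k}\rfloor$ for $0\le k\le d$. By Lemma \ref{lem-rec}, for infinitely many $n$ we have
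\begin{equation}\label{peak}
n\le m_0\le\cdots\le m_d,\qquad\sum_{k=1}^d(m_k-m_0)\ge m_0-d+3n\log m_d.
\end{equation}
By \eqref{Phi}, for large $n$ the point $\Phi(R_n)$ belongs to the box
\[
Q_m:=\prod_{k=1}^d\bigl[0,\ C_0(m_d+3)^de^{1+m_0-m_k}\bigr].
\]

Fix a neighbourhood $U$ of $0$ on which $\Phi$ is bi-Lipschitz. Then $R_n\in U$ for large $n$. Let $G_n$ be the union of the sets
\[
\Bigl(\sum_{i\le n}\frac1{a_i+t_j}\Bigr)_{j=1}^d+\bigl(U\cap\Phi^{-1}(Q_m)\bigr),
\]
taken over all integer vectors $m$ satisfying \eqref{peak} and all initial segments $(a_1,\dots,a_n)$ of admissible sequences with $a_1\cdots a_n\le e^{m_0+1}$. We have shown that $x\in G_n$ for infinitely many $n$.

There are at most $X(1+\log X)^{n-1}$ tuples of $n$ positive integers with product at most $X$. So for each $m$ there are at most $e^{m_0+1}(m_d+2)^n$ initial segments. By \eqref{peak}, each of the corresponding sets has measure
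\[
\ll(m_d+3)^{d^2}e^{-m_0}m_d^{-3n}.
\]
Given $m_d$, there are at most $m_d^d$ choices of $m_0,\dots,m_{d-1}$. Hence, for large $n$, the measure of $G_n$ is
\[
\ll\sum_{M\ge n}(M+3)^{n+d^2+d}M^{-3n}\le\sum_{M\ge n}M^{-n}.
\]
This is summable in $n$, and the Borel--Cantelli lemma proves the first assertion of (ii). The second follows, because $\liminf\ell_n/\psi(n)=1$ implies $\ell_n\ge\psi(n)/2\ge n$ for large $n$.

\medskip
Lower bound: We use a $d$-dimensional analogue of the greedy algorithm, in which the remainder is stored as the logarithmic derivative of a polynomial.

\begin{prop}\label{prop-greedy}
Let $(A_n)$ be positive real numbers such that
\[
\frac{A_{n+1}}{A_n}\to\infty\quad\text{and}\quad K_n:=\frac{A_n^{d+1}}{A_{n+1}\cdots A_{n+d}}\to\infty.
\]
Then every point of some nonempty open subset of $\R^d$ equals $\sigma(a)$ for an admissible $a$ with $|\log(a_n/A_n)|\le d+1$ for all large $n$.
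\end{prop}
\begin{proof}
For a real polynomial $f$ not vanishing at $t_1,\dots,t_d$, put
\[
\Lambda(f)=\bigl(f'(t_j)/f(t_j)\bigr)_{j=1}^d.
\]
Then $\Lambda(fg)=\Lambda(f)+\Lambda(g)$, and $\Lambda(1+z/p)=(1/(p+t_j))_{j=1}^d$.

Call $f(z)=c_0+c_1z+\cdots+c_dz^d$ {\it $n$-good} if $c_0=1$, all $c_k$ are positive, and the ratios $v_k=c_k/c_{k-1}$ satisfy
\[
|\log(A_{n+k-1}v_k)|<d+1-k\qquad(1\le k\le d).
\]
Below, $o(1)$ refers to $n\to\infty$ and is uniform over all $n$-good $f$. In particular, $c_1,\dots,c_d$ and $\Lambda(f)$ are $o(1)$.

We claim that for large $n$ and every $n$-good $f$ there are an integer $p$ and an $(n+1)$-good $g$ such that
\begin{equation}\label{step}
\Lambda(f)=\Lambda(1+z/p)+\Lambda(g),\qquad|\log(p/A_n)|\le d+1.
\end{equation}

Write $\Lambda(f)=(x_1,\dots,x_d)$. We first look for $h(z)=z^{d+1}+\sum_{k=1}^dh_kz^k$ with $h'(t_j)=x_jh(t_j)$ for all $j$. This is a linear system in $h_1,\dots,h_d$. Its matrix tends to the invertible matrix $(kt_j^{k-1})_{j,k}$, so it has a solution with $h_k=O(1)$. Put
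\[
F_\delta=f+\delta h,\qquad\delta\in[\delta_0/2,2\delta_0],\qquad\delta_0=\frac{c_d}{A_{n+d}}\asymp\frac1{A_n\cdots A_{n+d}}.
\]
Then $F_\delta(t_j)=1+o(1)$, and $\Lambda(F_\delta)=\Lambda(f)$ for all these $\delta$.

We now choose $\delta$ so that $F_\delta$ has an integer root. We have $c_k/v_1^k=o(1)$ for $k\ge2$, and
\[
\delta v_1^{-d-1}\asymp\prod_{k=1}^d\frac{A_n}{A_{n+k}}=o(1).
\]
So the coefficients of the polynomial $y\mapsto F_\delta(-y/v_1)$ differ from those of $1-y$ by $o(1)$. It therefore has a unique zero $y(\delta)$ in $[1/2,3/2]$. This zero is simple, and $y(\delta)=1+o(1)$. Implicit differentiation gives
\[
y'(\delta)=(1+o(1))\,h(-y(\delta)/v_1)=(1+o(1))(-1/v_1)^{d+1}.
\]
Hence $y(\delta)/v_1$ runs over an interval of length $\asymp\delta_0v_1^{-d-2}\asymp K_n$. Since $K_n\to\infty$, we can fix $\delta$ such that $p:=y(\delta)/v_1$ is an integer. Then $F_\delta(-p)=0$, and $p=(1+o(1))/v_1$ gives $|\log(p/A_n)|\le d+1$.

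Set $g=F_\delta/(1+z/p)=\sum_{k=0}^dg_kz^k$. Then $g_0=1$ and \eqref{step} holds. It remains to check that $g$ is $(n+1)$-good. The coefficients $\tilde c_k$ of $F_\delta$ satisfy $\tilde c_{d+1}=\delta$, and $\tilde c_k=(1+o(1))c_k$ for $k\le d$ because $\delta=o(c_d)$. Comparing coefficients,
\[
g_d=p\,\tilde c_{d+1},\qquad g_{k-1}=p\,(\tilde c_k-g_k)\quad(1\le k\le d).
\]
For $1\le k\le d$ we have $p\,\tilde c_{k+1}/\tilde c_k\asymp A_n/A_{n+k}=o(1)$. So downward induction gives $g_k=(1+o(1))p\,\tilde c_{k+1}$ for $0\le k\le d$. Therefore
\[
\frac{g_k}{g_{k-1}}=(1+o(1))v_{k+1}\quad(1\le k<d),\qquad\frac{g_d}{g_{d-1}}=(1+o(1))\frac\delta{c_d}.
\]
It follows that $|\log(A_{n+k}g_k/g_{k-1})|$ is at most $d-k+o(1)$ for $k<d$, and at most $\log2+o(1)$ for $k=d$. Thus $g$ is $(n+1)$-good, and the claim is proved.

Fix a large $N$ and an $N$-good $f$. Iterating \eqref{step} produces integers $a_N,a_{N+1},\dots$ with $|\log(a_n/A_n)|\le d+1$. The remainders tend to $0$, so
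\[
\Lambda(f)=\Bigl(\sum_{n\ge N}\frac1{a_n+t_j}\Bigr)_{j=1}^d.
\]
Put $a_n=n+\max_j|t_j|$ for $n<N$. Since $A_{n+1}/A_n\to\infty$ and $N$ is large, the whole sequence is admissible.

Finally, the map $(c_1,\dots,c_d)\mapsto\Lambda(f)$ has the invertible derivative $(kt_j^{k-1})_{j,k}$ at $0$. The $N$-good polynomials form a nonempty open set of coefficient vectors close to $0$. Their image is therefore open, and a fixed translate of it is the required set.
\end{proof}

Now let $\psi(n)=O(\beta_d^n)$, and let $(L_n)$ be the $\beta_d$-envelope of $\psi$. By Lemma \ref{lem-env}(iii),
\[
L_{n+1}+\cdots+L_{n+d}\le(\beta_d+\cdots+\beta_d^d)L_n=(d+1)L_n.
\]
To obtain the two limits required in Proposition \ref{prop-greedy}, we add a smaller term to the envelope. Put
\[
\omega_n=\min_{k\ge1}\Bigl(\sqrt{\psi(k)/k}+(n-k)^+\Bigr),\qquad\log A_n=L_n+n\omega_n.
\]
Then $\omega_n\to\infty$ and $0\le\omega_{n+1}-\omega_n\le1$. Also $n\omega_n\le\sqrt{n\psi(n)}=o(\psi(n))$. Hence
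\[
\log(A_{n+1}/A_n)\ge\omega_n\to\infty,\qquad\log K_n\ge(1+o(1))\,n\omega_n\to\infty.
\]
By Proposition \ref{prop-greedy}, every point of a nonempty open set is $\sigma(a)$ for some $a$ with $\ell_n=L_n+o(\psi(n))$. By Lemma \ref{lem-env}(iii), this open set is contained in $\underline E(\psi)$. If $\psi(n)=\beta_d^n$, then $L_n=\psi(n)$ and the lower limit is a limit. This proves (i).

\subsection{Threshold for the upper rate}
Here we prove Theorem \ref{th-upper}. We keep the notation $w_n,\rho_n,\theta_n$ of Subsection \ref{sub-conj}, and note that \eqref{tel} does not use rationality. Write $\sigma(a)=(X,X+Y)$, where $X=\sum1/a_n$ and $Y=\sum1/w_n$.

Upper bound: Fix $\kappa\in(1,3/2)$ and put $\gamma=1+\kappa/2$. As $F$ runs over the finite subsets of $\{2,3,\dots\}$,
\[
\sum_F\prod_{p\in F}p^{-\kappa}=\prod_{p\ge2}(1+p^{-\kappa})<\infty.
\]
By the Borel--Cantelli lemma, for almost every $Y$ only finitely many $F$ satisfy
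\[
\Bigl|Y-\sum_{p\in F}\frac1{p(p-1)}\Bigr|\le\prod_{p\in F}p^{-\kappa}.
\]
Take such a $Y$ and any admissible $a$ with $\sum1/w_n=Y$. Then $\theta_n\le\kappa S_n$ for all large $n$. We distinguish two cases.

If $\rho_nw_{n+1}\le12$, then $2\ell_{n+1}\le\theta_n+\log24$. So $S_{n+1}\le\gamma S_n+O(1)$.

If $\rho_nw_{n+1}>12$, then $\rho_{n+6}\ge\rho_n-6/w_{n+1}\ge\rho_n/2$. By \eqref{tel}, $\ell_{n+i}\le\theta_n+2\log2$ for $1\le i\le6$. Since $1+6\kappa<10<\gamma^6$, for large $n$ we get
\[
S_{n+6}\le(1+6\kappa)S_n+O(1)\le\gamma^6S_n.
\]

Thus from every large $n$ we can advance by $j\in\{1,6\}$ indices while multiplying $S_n$ by at most $(\gamma+o(1))^j$. As $S_n$ is increasing, $B\le\gamma$. Letting $\kappa\to1$ along a sequence, we see that $B>3/2$ is possible only for $Y$ in a null set. The corresponding pairs $(X,X+Y)$ form a null set by Fubini's theorem.

\medskip
Lower bound: We alternate between two kinds of terms. Long blocks of consecutive integers take care of $X$, and greedy choices for $Y$ produce the fast growth.

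We first describe the greedy choices. Given $0<Y'\le1/256$, let $g_1\ge2$ be the least integer with $g_1(g_1-1)>1/Y'$. Then $g_1>(Y')^{-1/2}\ge16$, and by minimality
\[
0<Y'-\frac1{g_1(g_1-1)}\le\frac2{g_1(g_1-1)(g_1-2)}\le\frac4{g_1^3}.
\]
Repeating this with the remainder gives integers $g_1,g_2,\dots$ The remainder after $k$ steps lies in $(0,4/g_k^3]$, and $g_{k+1}\ge g_k^{3/2}/2\ge2g_k$. Hence
\begin{equation}\label{run}
\sum_k\frac1{g_k}\le\frac2{g_1},\qquad\log\frac{g_k}4\ge\Bigl(\frac32\Bigr)^{k-1}.
\end{equation}

The sequence $a$ is built in stages. At the start of a stage, let $X$ and $Y$ denote the parts of the two sums that remain to be represented, and let $m$ be the last term chosen ($m=1$ initially). We maintain the conditions
\begin{equation}\label{ready}
0<X<1,\qquad0<Y<\frac{X^2}{10^4},\qquad Y<\frac X{4m}.
\end{equation}
For $m=1$ they define a nonempty open set of initial pairs.

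Put $M=\lfloor X/(4Y)\rfloor$. Then $M\ge m$, $M\ge2000/X$ and $MY\le X/4$. Let $M'$ be the largest integer with $1/M-1/M'<Y$, so that
\[
M'<\frac M{1-MY}\le M'+1.
\]
Append the terms $M+1,\dots,M'$. They contribute $1/M-1/M'$ to the sum $\sum1/w_n$, and leave a remainder $Y'$ with $0<Y'\le1/(M'(M'+1))$. Their contribution $\Sigma$ to $\sum1/a_n$ satisfies
\[
\Sigma\le\log\frac{M'}M\le-\log\Bigl(1-\frac X4\Bigr)\le\frac X3
\]
and
\[
\Sigma\ge\log\frac{M'+1}{M+1}\ge MY-\frac1M\ge\frac X4-Y-\frac X{2000}\ge\frac X5.
\]

Next append the first $k$ greedy terms $g_1,\dots,g_k$ for $Y'$. They exceed $M'$, and by \eqref{run} their reciprocals add up to at most $2/M\le X/1000$. Whatever $k$ is, the new remainders therefore satisfy
\[
\frac X2\le X_{\rm new}\le\frac{4X}5,\qquad0<Y_{\rm new}\le\frac4{g_k^3}.
\]
So \eqref{ready} holds again, with $m=g_k$, for all large $k$. At the $j$-th stage we take $k$ so large that, in addition, the last term $a_n=g_k$ satisfies
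\[
\frac{\log\log a_n}n\ge\log\frac32-\frac1j.
\]
This is possible by \eqref{run}, since $n-k$ does not depend on $k$.

Both remainders tend to $0$ as $j\to\infty$. We obtain an admissible sequence $a$ with $B(a)\ge3/2$ and $\sigma(a)=(X,X+Y)$, where $(X,Y)$ is an arbitrary initial pair. This proves Theorem \ref{th-upper}.

\end{document}
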